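\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\i}{\mathbf{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random walks and uniform asymptotic freeness]{Random walks generated by two unitary matrices become free from every matrix in bounded time, and application to Lyapunov exponents}
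\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_1,U_2$ be unitary matrices of size $N$, $\mu$ a probability measure on the unitary group giving mass at least $p$ to each of them, $g$ a matrix of law $\mu^{*n}$, and $u$ a Haar unitary free from $\M_N(\C)$. We prove that if $n$ and $N$ exceed thresholds depending only on $m,\eps,p,K$, then outside a set of pairs $(U_1,U_2)$ of Haar measure at most $e^{-KN^2}$,
$$ \sup_{\norm{A_k}\leq 1,\ e_k=\pm1}\ \E\,\Big|\tr\big(A_1g^{e_1}\cdots A_mg^{e_m}\big)-\tau\big(A_1u^{e_1}\cdots A_mu^{e_m}\big)\Big|\ \leq\ \eps .$$
The matrices $A_k$ may depend on $U_1$ and $U_2$, and the number of steps does not grow with the dimension. As corollaries, words of bounded length put any two subspaces in almost general position, and the Lyapunov spectrum of a walk on $\mathrm{GL}_N(\C)$ with bounded steps which charges such a pair is approached at a speed independent of $N$.
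\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equidistribution of products of unitary matrices is a classical subject. Almost every pair of elements of the unitary group $\U_N$ generates a dense subgroup \cite{Aue}, and Kawada and It\^o \cite{KI} showed in 1940 that an aperiodic random walk on such a subgroup converges in law to the Haar measure. In large dimension, the Haar measure itself is described by Voiculescu's asymptotic freeness theorem \cite{Voi91,Voi98}. Given contractions $A_1,\dots,A_m$ and signs $e_1,\dots,e_m$, set
\begin{equation}\label{mono}
f(V)=\tr\big(A_1V^{e_1}\cdots A_mV^{e_m}\big),
\end{equation}
where $\tr$ is the normalized trace. If $V$ is Haar distributed and independent of the $A_k$, then $f(V)$ is close to the number $f(u)$ obtained by replacing $V$ with a Haar unitary $u$ free from the $A_k$. Freeness can also be produced by a dynamics, see \cite{CES} for the evolution generated by a Wigner matrix, \cite{Par} for polynomials in Haar unitary matrices, and \cite{FC} for a quantum circuit. In those works the matrices $A_k$ are chosen independently of the randomness.

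Much less is known when the $A_k$ are chosen afterwards. Jekel and Kunnawalkam Elayavalli \cite{JK} proved that asymptotic freeness holds uniformly over families with covering numbers $e^{o(N^2)}$, and deduced that the approximate commutants of independent Haar unitary matrices are asymptotically free. Their method compares the size of a net with the concentration of the Haar measure. It does not reach the whole unit ball, whose nets have $e^{CN^2\log(1/\eps)}$ points, since concentration only gives $e^{-c\eps^2N^2}$. As they point out, very little is known about formulas in Haar unitary matrices which involve a quantifier. Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK} have since proposed a conjecture on such formulas.

In this paper, we consider the following question, which is both the endpoint of uniform asymptotic freeness and the dimension-free form of the theorem of Kawada and It\^o.
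\begin{quote}
\emph{Does the random walk generated by one generic pair of unitary matrices become free from every matrix, after a number of steps which does not depend on $N$?}
\end{quote}
We are not aware of a printed statement of the question in this form, but several results bear on it. Hastings' theorem on quantum expanders \cite{Has} controls the average of $\tr(AgBg^*)$ in bounded time. For longer monomials, the spectral gap in tensor representations which follows from the work of Bordenave and Collins \cite{BC} gives the conclusion after $C\log N$ steps of the simple random walk. The logarithm appears because $f$ is then a matrix coefficient between vectors whose norms are powers of $N$. The net argument gives bounded time if the number of independent generators is allowed to grow as $\eps\to0$. Finally, Popa \cite{Pop} constructs free sequences in any irreducible subfactor, but they depend on the given operators and are not words in the generators.

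We answer the question positively. A word of length $\ell$ is sensitive to perturbations of size $\ell^{-1/2}$ of the pair $(U_1,U_2)$. A matrix known up to a fixed precision carries only $O(N^2)$ bits of information on this pair, so it carries almost none about most of those scales. At such a scale, an integration by parts shows that the word almost satisfies the Schwinger--Dyson equations of a free Haar unitary. Combining these equations with a Brownian flow on the unitary group is a technique used in \cite{Par}. We measure information by the dissipation of entropy along the flow, as in \cite{VoiV}, and we select the scale by an entropy decrement argument, as in \cite{Tao}. We also choose the perturbation so that its effect on a random word is a martingale, a familiar use of harmonic cocycles, see \cite{LP}. Below, $\MM_m$ denotes the set of all functions of the form \eqref{mono} of degree at most $m$.

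\begin{theorem}\label{main}
Fix the following data,
\begin{itemize}
\item a degree $m\geq1$ and a precision $\eps>0$,
\item a weight $p\in(0,1/2]$,
\item a constant $K>0$.
\end{itemize}
There exist $n_0$ and $N_0$, and for $N\geq N_0$ a set $\Omega_N\subset\U_N^2$ whose complement has Haar measure at most $e^{-KN^2}$, with the following property. For every $(U_1,U_2)\in\Omega_N$, every probability measure $\mu\geq p(\delta_{U_1}+\delta_{U_2})$ on $\U_N$, and every $n\geq n_0$,
$$ \sup_{f\in\MM_m}\ \int |f(g)-f(u)|\ d\mu^{*n}(g)\ \leq\ \eps .$$
\end{theorem}

Let us comment on this statement.
\begin{itemize}
\item The supremum cannot be moved inside the integral, since for a given $g$ one can take $f(V)=\tr(g^*V)$. The same example shows that one generator is not enough.
\item The conclusion is not a consequence of the limiting distribution of the pair. If $U_i=V_i\otimes V_i'$ with independent Haar unitary factors, then $U_1,U_2$ converge to free Haar unitaries. Yet $X\otimes I$ commutes with $g(I\otimes Y)g^*$ for every $g$ in the group that they generate.
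\item Since $K$ is arbitrary, the Haar measure can be replaced by any measure with density $e^{O(N^2)}$. This includes all unitary two-matrix models with bounded potential, at any coupling and without convexity. It also includes the uniform measure on any ball of radius $\delta<1$ for the operator norm, whose volume is at least $(\delta/3)^{4N^2}$ by Lemma \ref{nets}. Thus the theorem holds for a small random perturbation of an arbitrary pair.
\item The scale $N^2$ is the right one. If $\mu$ is uniform on $\{U_1,U_2\}$ and $\norm{U_i-I}\leq 1/(2n)$, then $|\tr g|\geq1/2$ at time $n$, and those pairs have measure at least $(6n)^{-4N^2}$.
\item The proof is effective, see Theorem \ref{quant}, but our $n_0$ is doubly exponential in a power of $K/\eps$. We do not know the true rate.
\end{itemize}

Escape from subvarieties goes back to Eskin, Mozes and Oh \cite{EMO}. Strong quantitative versions were recently proved by Becker and Breuillard \cite{BB}, and related estimates were applied to mixed identities by Avni and Gelander \cite{AG}. In those results the constants depend on the ambient group. For Schubert varieties of large codimension and generic pairs, we remove this dependence. We write $P_F$ for the orthogonal projection onto a subspace $F$.

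\begin{cor}\label{position}
Given $\eps\in(0,1)$, $p$ and $K$, one can choose $n_0,N_0,\Omega_N$ as in Theorem \ref{main} so that the following holds for the same pairs, measures and times. For all subspaces $E,F\subset\C^N$ with $\dim E\leq\dim F$, with probability at least $1-\eps$ under $\mu^{*n}$, at most $\eps N$ singular values of $P_F|_{gE}$ are smaller than $\eps/4$. In particular, $\dim(gE\cap F^\perp)\leq\eps N$ on this event.
\end{cor}

Next, let $\mu$ be a compactly supported probability measure on $\mathrm{GL}_N(\C)$, and let $s_1(g)\geq\dots\geq s_N(g)$ be the singular values of $g$. The Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_N$ of $\mu$ are given by
$$ \lambda_1+\dots+\lambda_k=\lim_{n\to\infty}\Lambda_k(n)=\inf_n\Lambda_k(n),\qquad \Lambda_k(n)=\frac1n\int\sum_{i\leq k}\log s_i(g)\,d\mu^{*n}(g),$$
see \cite{FK}. Their distribution for large $N$ has been studied since Newman \cite{New}, mostly for rotation invariant steps or steps with independent entries \cite{IN,HJ}, and it has a free counterpart \cite{Kar,BHL}. Passing from one to the other requires exchanging the limits in $n$ and $N$. The next corollary does so for a class of measures which may have finite support.

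\begin{cor}\label{lyap}
Given $\eps,p,K$ and $R\geq1$, there exist $n_0,N_0$, and for $N\geq N_0$ a set $\Omega_N\subset \U_N^2$ whose complement has Haar measure at most $e^{-KN^2}$, with the following property. If $(U_1,U_2)\in\Omega_N$ and $\mu\geq p(\delta_{U_1}+\delta_{U_2})$ is a probability measure supported on $\{g\in \mathrm{GL}_N(\C):\norm{g},\norm{g^{-1}}\leq R\}$, then for all $k\leq N$ and $n\geq n_0$,
$$ 0\leq \Lambda_k(n)-(\lambda_1+\dots+\lambda_k)\leq\eps N .$$
\end{cor}

For instance, let $\mu$ give fixed positive weights to two independent Haar unitary matrices and to finitely many other matrices, uniformly bounded together with their inverses. If the whole family converges almost surely in $*$-distribution, then $\Lambda_{\lfloor\alpha N\rfloor}(n)/N$ converges for every $n$ and $\alpha\in(0,1]$. The corollary then shows that $(\lambda_1+\dots+\lambda_{\lfloor\alpha N\rfloor})/N$ converges almost surely, and that the two limits commute.

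Our last corollary concerns von Neumann algebras. For a word $w$ in the free group $\F_2$ and a pair of unitaries $v=(v_1,v_2)$, we write $w(v)$ for its evaluation, and $\chi(v)$ for the microstates free entropy of the pair, see Definition \ref{chi}.

\begin{cor}\label{vn}
Let $\mu$ be a finitely supported probability measure on $\F_2$ which charges both generators, and let $U^N$ be a pair of independent Haar unitary matrices of size $N$.
\begin{enumerate}
\item Assume that $\chi(v)>-\infty$, and let $\mathcal{A}$ be the von Neumann algebra generated by $v$. Then for every $m$,
$$\lim_{n\to\infty}\ \sup_f\ \sum_w\mu^{*n}(w)\,|f(w(v))-f(u)|=0,$$
where $f$ ranges over the monomials of degree at most $m$ whose coefficients are contractions of $\mathcal{A}$.
\item Almost surely, the same holds for every free ultrafilter $\omega$ when $\mathcal{A}$ is the whole tracial ultraproduct $\prod_\omega\M_N(\C)$ and $v=(U^N)_N$.
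\item Let $P$ be a self-adjoint $*$-polynomial in $1+r$ variables, and set $P_n(v,y)=\sum_w\mu^{*n}(w)P(w(v),y)$. If $v$ is the pair of generators of $L(\F_2)$, then
$$\lim_{n\to\infty}\limsup_{N\to\infty}\Big|\,\E\sup_{Y\in\U_N^r}\tr P_n(U^N,Y)-\sup_{y\in\mathcal{U}(L(\F_2))^r}\tau(P_n(v,y))\Big|=0 .$$
\end{enumerate}
\end{cor}

Conjecture 1.2 of \cite{HJK} predicts that the two suprema in the last display agree as $N\to\infty$ for every fixed polynomial. We only prove this in the limit of long words, and we make no claim about the conjecture itself.

Section \ref{frame} sets up the objects that we use, and Section \ref{prelim} contains three independent estimates. In Section \ref{proof} we prove Theorem \ref{main} by way of its quantitative version, Theorem \ref{quant}. The corollaries are deduced in Section \ref{cons}.

\section*{List of notations}
\begin{itemize}
\item $C,c$: positive constants which depend only on $m$ and may change from line to line.
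\item $\norm{\cdot}$: the operator norm. $\Tr$: the non-normalized trace.
\item $\langle X,Y\rangle=\tr(X^*Y)$ and $\norm{X}_2$: the Hilbert space structure of $\M_N(\C)$.
\item $\Ad V$: the map $X\mapsto VXV^*$. $\Pi(V)$: the orthogonal projection of $\M_N(\C)$ onto $\C V$.
\item $\P$: the Haar measure of $\U_N^2$.
\item $\MM_m$, $f(u)$, $(m,\eps)$-free measures: Definition \ref{defmono}.
\item $E_\alpha$, $\Delta$: Subsection \ref{lapl}.
\item $W_\ell$, $G_t$, $\sigma_t$, $\E_x$, $\gamma_\ell$: Definition \ref{defword}.
\item $\X_\alpha$, $\D$, $\Ent$, $\I$: Definition \ref{defflow}.
\end{itemize}

\section{Framework and standard properties}\label{frame}

\subsection{Monomials and free probability}

We refer to \cite{VDN} for the basic notions of free probability.

\begin{defi}\label{defmono}~
\begin{itemize}
\item A \textbf{monomial} of degree $d\geq1$ is an expression $f(V)=\tr(A_1V^{e_1}\cdots A_dV^{e_d})$ with $\norm{A_k}\leq1$ and $e_k=\pm1$. A monomial of degree $0$ is the normalized trace of a contraction. We denote by $\MM_m$ the set of monomials of degree at most $m$ with coefficients in $\M_N(\C)$.
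\item The \textbf{free value} of $f$ is $f(u)=\tau(A_1u^{e_1}\cdots A_du^{e_d})$, where $u$ is a Haar unitary free from the coefficients. It is a polynomial, depending only on the signs, in the traces of products of the $A_k$. The same definitions apply to coefficients in any tracial von Neumann algebra.
\item A probability measure $\nu$ on $\U_N$ is \textbf{$(m,\eps)$-free} if $\int|f-f(u)|\,d\nu\leq\eps$ for every $f\in\MM_m$.
\end{itemize}
\end{defi}

We use Voiculescu's theorem in the following form, see \cite[Theorem 5.4.10]{AGZ}. Let $f^{(r)}$ be the monomial with coefficients $A_k\otimes I_r$, and let $V_r$ be Haar distributed in $\U_{rN}$. Then almost surely
\begin{equation}\label{voic}
f^{(r)}(V_r)\longrightarrow f(u)\qquad\text{as } r\to\infty .
\end{equation}
For $a,b\in\U_N$, the map $V\mapsto f(aVb)$ is a monomial of the same degree as $f$. By \eqref{voic} and the invariance of the Haar measure, its free value is again $f(u)$. Consequently,
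\begin{equation}\label{absorb}
\nu\text{ is $(m,\eps)$-free}\ \Longrightarrow\ \mu_1*\nu*\mu_2\text{ is $(m,\eps)$-free}
\end{equation}
for all probability measures $\mu_1,\mu_2$ on $\U_N$.

\begin{defi}\label{chi}
The \textbf{free entropy} \cite{HP} of a pair of unitaries $v$ in a tracial von Neumann algebra is
$$\chi(v)=\inf_{r\geq1}\ \limsup_{N\to\infty}\frac1{N^2}\log\P\Big(|\tr w(U)-\tau(w(v))|<1/r\ \text{ for all } |w|\leq r\Big).$$
It vanishes for two free Haar unitaries, by asymptotic freeness.
\end{defi}

\subsection{The Laplacian of a monomial}\label{lapl}

Fix Hermitian matrices $(E_\alpha)_{1\leq\alpha\leq N^2}$ such that $(NE_\alpha)_\alpha$ is an orthonormal basis of $\M_N(\C)$. Then for every matrix $X$,
\begin{equation}\label{basis}
\sum_\alpha E_\alpha XE_\alpha=\tr(X)\,I,\qquad \sum_\alpha|\tr(E_\alpha X)|^2=\frac{\norm{X}_2^2}{N^2}.
\end{equation}
The Laplacian of $\U_N$ is $\Delta f(V)=\sum_\alpha\frac{d^2}{dr^2}f(e^{\i rE_\alpha}V)|_{r=0}$. It commutes with right translations, and $\Delta f$ has mean zero for the Haar measure.

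\begin{lemma}\label{taylor}
Let $f$ be a monomial of degree $d\geq1$. There are contractions $Z_k$, $X_{kl}$, $Y_{kl}$, depending on $V$, such that $\tr Z_k=f(V)$ and, for Hermitian $H\to0$,
\begin{align}\label{tay}
f(e^{\i H}V)=f(V)&+\i\sum_ke_k\tr(HZ_k)-\frac12\sum_k\tr(H^2Z_k)\\
&-\sum_{k<l}e_ke_l\tr(HX_{kl}HY_{kl})+O(\norm{H}^3).\nonumber
\end{align}
The functions $x_{kl}=\tr X_{kl}$ and $y_{kl}=\tr Y_{kl}$ are monomials of degree at most $d-1$, and
\begin{equation}\label{delta}
\Delta f=-d\,f-2\sum_{k<l}e_ke_l\,x_{kl}\,y_{kl}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $V$ by $e^{\i H}V$ inserts $e^{\i H}$ before each letter $V$ and $e^{-\i H}$ after each letter $V^*$. Hence $f(e^{\i H}V)=\tr(e^{\i e_1H}B_1\cdots e^{\i e_dH}B_d)$, where $B_k$ is the product read between two consecutive insertions. Expanding the exponentials gives \eqref{tay} with
$$X_{kl}=B_k\cdots B_{l-1},\quad Y_{kl}=B_l\cdots B_dB_1\cdots B_{k-1},\quad Z_k=B_k\cdots B_dB_1\cdots B_{k-1},$$
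and \eqref{delta} follows from \eqref{basis}.

If $e_k=e_l$, each of $X_{kl},Y_{kl}$ contains exactly one of the $k$-th and $l$-th letters. If $e_k\neq e_l$, one of them contains neither. The other begins with $V$ and ends with $V^*$, and those two letters cancel under the trace. In both cases the degrees are at most $d-1$.
\end{proof}

The equations $\Delta f=0$ are the Schwinger--Dyson equations that we need. They characterize freeness in a stable way.

\begin{prop}\label{stable}
If $\int|\Delta f|\,d\nu\leq\eta$ for every $f\in\MM_m$, then $\nu$ is $(m,C\eta)$-free.
\end{prop}

\begin{proof}
Letting $r\to\infty$ in $\E[\Delta f^{(r)}(V_r)]=0$ and using \eqref{voic}, we get
$$0=-d\,f(u)-2\sum_{k<l}e_ke_l\,x_{kl}(u)\,y_{kl}(u).$$
We subtract this from \eqref{delta}. Since monomials and their free values are bounded by $1$,
$$|f-f(u)|\leq\frac{|\Delta f|}{d}+\frac2d\sum_{k<l}\big(|x_{kl}-x_{kl}(u)|+|y_{kl}-y_{kl}(u)|\big).$$
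Thus $\delta_d=\sup_{f\in\MM_d}\int|f-f(u)|\,d\nu$ satisfies $\delta_0=0$ and $\delta_d\leq\eta+2d\,\delta_{d-1}$ for $1\leq d\leq m$.
\end{proof}

\subsection{Random words and a Brownian flow}

\begin{defi}\label{defword}
Let $x_1,x_2,\dots$ be independent and uniform in $\{1,2\}$, and let $\E_x$ be the expectation with respect to them. We set $\sigma_t=1$ if $x_t=1$ and $\sigma_t=-1$ if $x_t=2$. For $U=(U_1,U_2)\in\U_N^2$, we define
$$W_\ell=U_{x_1}\cdots U_{x_\ell},\qquad G_t=W_{t-1},\qquad \gamma_\ell(U)=\frac1{\ell^2}\sum_{1\leq s,t\leq\ell}\E_x|\tr(G_s^*G_t)|^2,$$
with $W_0=I$.
\end{defi}

The sign $\sigma_t$ is centered and independent of $x_1,\dots,x_{t-1}$, which determine $G_t$. By the orthogonality of martingale increments, for every $U$ and every matrix $Y$ which does not depend on the letters,
\begin{equation}\label{mart}
\E_x\Big\Vert\sum_{t\leq\ell}\sigma_t\,G_tYG_t^*\Big\Vert_2^2=\ell\norm{Y}_2^2 .
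\end{equation}
This is why we move the two generators in opposite directions.

\begin{defi}\label{defflow}
For a smooth function $F$ on $\U_N^2$, we set
$$\X_\alpha F(U)=\frac{d}{dr}F\big(e^{\i rE_\alpha}U_1,e^{-\i rE_\alpha}U_2\big)\Big|_{r=0},\qquad \D=\sum_\alpha\X_\alpha^2 .$$
For a probability density $\rho$ with respect to $\P$, we set $\Ent(\rho)=\int\rho\log\rho\,d\P\geq0$. If $\rho$ is smooth and positive, we also set $\I(\rho)=\sum_\alpha\int(\X_\alpha\log\rho)^2\rho\,d\P$.
\end{defi}

The fields $\X_\alpha$ generate left translations, so $\int\X_\alpha F\,d\P=0$. The operator $\D$ generates a semigroup of convolutions by probability measures \cite{Hun}. Hence if $\rho$ is a smooth positive density, so is $\rho_t=e^{t\D}\rho$. Integrating by parts gives $\frac{d}{dt}\Ent(\rho_t)=-\I(\rho_t)$, and therefore
\begin{equation}\label{bruijn}
\Ent(\rho_t)\leq\Ent(\rho),\qquad\int_0^\infty\I(\rho_t)\,dt\leq\Ent(\rho).
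\end{equation}

\section{Preliminary work}\label{prelim}

The first lemma is a special case of the noncommutative Burkholder--Gundy inequality of Pisier and Xu \cite{PX}. We include its short proof.

\begin{lemma}\label{fourth}
Let $D_1,\dots,D_\ell$ be self-adjoint operators on a finite-dimensional Hilbert space, such that $D_t$ depends only on $x_1,\dots,x_{t-1}$. Then
$$\E_x\Tr\Big[\Big(\sum_t\sigma_tD_t\Big)^4\Big]\leq38\ \E_x\Tr\Big[\Big(\sum_tD_t^2\Big)^2\Big].$$
\end{lemma}

\begin{proof}
Set $M_t=\sum_{s\leq t}\sigma_sD_s$ and $\Sigma=\sum_tD_t^2$, and let $a=\E_x\Tr M_\ell^4$ and $b=\E_x\Tr\Sigma^2$. For self-adjoint $M$ and $D$, one has $\Tr(MDMD)\leq\Tr(M^2D^2)$. Averaging over $\sigma_t$ thus gives
$$\E_x\Tr M_t^4\leq\E_x\Tr M_{t-1}^4+6\,\E_x\Tr(M_{t-1}^2D_t^2)+\E_x\Tr D_t^4 .$$
Moreover $M_{t-1}^2\leq\E_x[M_\ell^2\,|\,x_1,\dots,x_{t-1}]$ as operators, and $\sum_t\Tr D_t^4\leq\Tr\Sigma^2$. Summing over $t$, we get $a\leq6\,\E_x\Tr(M_\ell^2\Sigma)+b\leq6\sqrt{ab}+b$. Hence $a\leq(3+\sqrt{10})^2b\leq38b$.
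\end{proof}

Next we show that the prefixes of a long word are mostly orthogonal, under any law of finite entropy.

\begin{prop}\label{gamma}
There is an absolute constant $C$ such that for every $\ell\geq2$ and every density $\rho$ with $\Ent(\rho)\leq hN^2$,
$$\int\gamma_\ell\,\rho\,d\P\leq C\,\frac{1+h}{\log\ell}+\frac1N .$$
\end{prop}

\begin{proof}
Set $\mathcal{S}=\frac1\ell\sum_{t\leq\ell}\Ad G_t$ and $\Phi=\frac12(\Ad U_1+\Ad U_2)$. The trace of the operator $\Ad V$ is $N^2|\tr V|^2$, so $\gamma_\ell=N^{-2}\,\E_x\Tr(\mathcal{S}^*\mathcal{S})$. Since $\Ad U_{x_t}-\Phi=\frac{\sigma_t}2(\Ad U_1-\Ad U_2)$, for every matrix $Y$,
$$\ell\,\mathcal{S}(1-\Phi)Y=Y-W_\ell YW_\ell^*+\sum_{t\leq\ell}\sigma_t\,G_t\,\frac{U_1YU_1^*-U_2YU_2^*}{2}\,G_t^* .$$
By \eqref{mart}, it follows that $\E_x\norm{\mathcal{S}(1-\Phi)Y}_2^2\leq 9\norm{Y}_2^2/\ell$.

Take orthonormal bases $(Y_i)$ and $(Y_i')$ with $(1-\Phi)Y_i=\beta_iY_i'$ and $\beta_i\geq0$. Let $\delta=\ell^{-1/3}$, and let $\mathcal{V}$ be the span of the $Y_i$ such that $\beta_i\leq\delta$. Computing $\Tr(\mathcal{S}^*\mathcal{S})$ in the basis $(Y_i')$ and using $\norm{\mathcal{S}}\leq1$, we get
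$$\gamma_\ell\leq\frac9{\ell\delta^2}+\frac{\dim\mathcal{V}}{N^2}.$$
A unit vector $Y\in\mathcal{V}$ satisfies $\frac14\norm{Y-U_1YU_1^*}_2^2\leq\Re\langle Y,(1-\Phi)Y\rangle\leq\delta$. If $z_1,\dots,z_N$ are the eigenvalues of $U_1$, the singular values of $1-\Ad U_1$ are the $|z_a-z_b|$. By the min-max principle, $\dim\mathcal{V}\leq N+Q$, where $Q$ is the number of ordered pairs $a\neq b$ with $|z_a-z_b|\leq2\sqrt\delta$.

By Weyl's formula, the density of the eigenvalues with respect to the uniform probability measure on the torus is $\frac1{N!}\prod_{a\neq b}|z_a-z_b|$, which is at most $2^{N^2}\delta^{Q/2}$. Thus $\int\delta^{-Q/2}d\P\leq2^{N^2}$. The inequality $\int\varphi\rho\,d\P\leq\Ent(\rho)+\log\int e^\varphi d\P$ then yields
$$\frac{\log\ell}{6}\int Q\,\rho\,d\P\leq(h+\log2)N^2 ,$$
which concludes the proof.
\end{proof}

Finally, we approximate all the powers of a unitary matrix at once, at a cost which does not depend on their number.

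\begin{lemma}\label{nets}
Let $\eta\in(0,1)$ and $N\geq L\geq1$. The group $\U_N$ and the set of contractions each contain an $\eta$-net, for the operator norm, with at most $(3/\eta)^{2N^2}$ points. Moreover, there is a set $\mathcal{N}\subset\U_N$ with at most $(16/\eta)^{3N^2}$ points such that for every $V\in\U_N$, some $S\in\mathcal{N}$ satisfies
$$\norm{V^r-S^r}\leq3\eta\qquad\text{for all }0\leq r\leq L .$$
\end{lemma}

\begin{proof}
The first claim is the usual volume bound for an $\eta$-separated subset of the unit ball of a normed space of real dimension $2N^2$. For the second one, write $V=ODO^*$ with $O$ unitary and $D$ diagonal. Replace $O$ by a point $\widetilde O$ of the net. Replace the entries of $D$ by the nearest roots of unity of order $\lceil2\pi L/\eta\rceil$, which gives $\widetilde D$ with $\Vert D-\widetilde D\Vert\leq\eta/L$. Then $S=\widetilde O\widetilde D\widetilde O^*$ has the required property, and there are at most $(8L/\eta)^N\leq(16/\eta)^{N^2}$ possible matrices $\widetilde D$.
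\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Differentiating a long word}

In this subsection $\ell$ is fixed and $W=W_\ell$. For a given choice of the letters, $f(W)$ is a smooth function of $U$. The next lemma shows that $\D$ acts on it almost as $\ell$ times the Laplacian acts on $f$. No assumption is made on $U$.

\begin{lemma}\label{deriv}
Let $f\in\MM_m$ and $\psi=\Delta f$, and let $\varphi$ be one of the functions $f$, $\overline\psi$, $|\psi|^2$. For every $U\in\U_N^2$ and every real vector $\xi=(\xi_\alpha)$ which does not depend on the letters,
\begin{align}
\E_x\Big|\sum_\alpha\xi_\alpha\X_\alpha[\varphi(W)]\Big|^2&\leq\frac{C\ell\,|\xi|^2}{N^2},\label{d1}\\
\sum_\alpha\big|\X_\alpha[\varphi(W)]\big|^2&\leq\frac{C\ell^2}{N^2},\label{d2}\\
\E_x\big|\D[f(W)]-\ell\,\psi(W)\big|&\leq C\ell\,\gamma_\ell(U)^{1/4}.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
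Monomials of degree $0$ are constant, so we assume that $f$ has degree $d\geq1$.

\textbf{Step 1: first derivatives.} Set
$$h_{\alpha,t}=\sigma_tG_tE_\alpha G_t^*,\qquad H_\alpha=\sum_{t\leq\ell}h_{\alpha,t},\qquad\Gamma_\alpha=\sum_{s<t\leq\ell}[h_{\alpha,s},h_{\alpha,t}].$$
When $U$ is replaced by $(e^{\i rE_\alpha}U_1,e^{-\i rE_\alpha}U_2)$, the word $W$ becomes
$$e^{\i rh_{\alpha,1}}\cdots e^{\i rh_{\alpha,\ell}}\,W=\exp\Big(\i rH_\alpha-\frac{r^2}2\Gamma_\alpha+O(r^3)\Big)W .$$
By \eqref{tay} applied at $V=W$,
\begin{align}
\X_\alpha[f(W)]&=\i\sum_ke_k\tr(H_\alpha Z_k),\label{first}\\
\X_\alpha^2[f(W)]&=-\sum_ke_k\tr(\Gamma_\alpha Z_k)-\sum_k\tr(H_\alpha^2Z_k)-2\sum_{k<l}e_ke_l\tr(H_\alpha X_{kl}H_\alpha Y_{kl}).\label{second}
\end{align}
The matrix $Y=\sum_\alpha\xi_\alpha E_\alpha$ has norm $\norm{Y}_2=|\xi|/N$. By \eqref{first},
$$\Big|\sum_\alpha\xi_\alpha\X_\alpha[f(W)]\Big|\leq m\,\Big\Vert\sum_t\sigma_tG_tYG_t^*\Big\Vert_2 ,$$
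so \eqref{d1} for $\varphi=f$ follows from \eqref{mart}. We also have
$$\X_\alpha[f(W)]=\i\tr\Big(E_\alpha\sum_{k,t}e_k\sigma_tG_t^*Z_kG_t\Big),$$
so \eqref{d2} for $\varphi=f$ follows from \eqref{basis}. By \eqref{delta}, the other two choices of $\varphi$ are polynomials in elements of $\MM_m$ and their conjugates, with degree, number of terms and coefficients bounded in terms of $m$. The Leibniz rule thus extends both estimates to them.

\textbf{Step 2: second derivatives.} By \eqref{basis}, for every matrix $X$,
$$\sum_\alpha h_{\alpha,s}Xh_{\alpha,t}=\sigma_s\sigma_t\,\tr(G_s^*XG_t)\,G_sG_t^*=\sigma_s\sigma_t\,\Pi(G_sG_t^*)X .$$
We define two self-adjoint operators on the Hilbert space $\M_N(\C)$ by
$$T=\sum_{s<t\leq\ell}\sigma_s\sigma_t\,\Pi(G_sG_t^*),\qquad T'=\sum_{s<t\leq\ell}\sigma_s\sigma_t\,\Pi(G_tG_s^*).$$
They have the same norm, since $T'(X)=T(X^*)^*$. With those notations,
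$$\sum_\alpha H_\alpha XH_\alpha=\ell\tr(X)I+T(X)+T'(X),\qquad\sum_\alpha\Gamma_\alpha=T(I)-T'(I).$$
We now sum \eqref{second} over $\alpha$. By \eqref{delta}, the terms which contain neither $T$ nor $T'$ add up to $\ell\psi(W)$. Since $Z_k,X_{kl},Y_{kl}$ are contractions,
\begin{equation}\label{err}
\big|\D[f(W)]-\ell\psi(W)\big|\leq4m^2\norm{T}.
\end{equation}
This bound holds for each word, so it does not matter that those contractions depend on the letters.

\textbf{Step 3: the norm of $T$.} We write $T=\sum_t\sigma_tD_t$ with $D_t=\sum_{s<t}\sigma_s\Pi(G_sG_t^*)$, which depends only on $x_1,\dots,x_{t-1}$. Right multiplication by $G_t^*$ is unitary on $\M_N(\C)$, hence $D_t$ is unitarily conjugate to $\sum_{s<t}\sigma_s\Pi(G_s)$. Lemma \ref{fourth} applied to this last sum gives
$$\E_x\Tr D_t^4\leq38\sum_{s,s'<t}\E_x|\tr(G_s^*G_{s'})|^2\leq38\,\ell^2\gamma_\ell .$$
A second application of the same lemma, followed by the Cauchy--Schwarz inequality, gives
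$$\E_x\norm{T}^4\leq\E_x\Tr T^4\leq38\,\ell\sum_t\E_x\Tr D_t^4\leq38^2\,\ell^4\gamma_\ell .$$
Together with \eqref{err}, this proves \eqref{d3}.
\end{proof}

\subsection{An entropy inequality}

We first work at a single length.

\begin{lemma}\label{onescale}
Let $f\in\MM_m$ and $F(U)=\E_x|\Delta f(W_\ell)|^2$. For every smooth positive density $\rho$ and every $t\geq0$,
\begin{align}
\int F\rho\,d\P&\leq C\Big(\sqrt{\frac{\I(\rho)}{\ell N^2}}+\frac\ell{N^2}+\int\gamma_\ell^{1/4}\rho\,d\P\Big),\label{sd}\\
\Big|\int F\rho_t\,d\P-\int F\rho\,d\P\Big|&\leq C\sqrt{\frac{\ell\,t\Ent(\rho)}{N^2}} .\label{drift}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi=\Delta f$, so that $|\psi|\leq m^2$, and let $W=W_\ell$. By \eqref{d3},
$$\ell\int F\rho\,d\P\leq\Big|\E_x\int\overline\psi(W)\,\D[f(W)]\,\rho\,d\P\Big|+C\ell\int\gamma_\ell^{1/4}\rho\,d\P .$$
After an integration by parts, the first term on the right is the modulus of
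$$\int\E_x\Big[\overline\psi(W)\sum_\alpha(\X_\alpha\log\rho)\,\X_\alpha[f(W)]+\sum_\alpha\X_\alpha[\overline\psi(W)]\,\X_\alpha[f(W)]\Big]\rho\,d\P .$$
The vector $\xi=(\X_\alpha\log\rho(U))_\alpha$ does not depend on the letters. By \eqref{d1}, \eqref{d2} and the Cauchy--Schwarz inequality, this quantity is at most $C\sqrt{\ell\,\I(\rho)}/N+C\ell^2/N^2$. Dividing by $\ell$ gives \eqref{sd}.

Similarly, \eqref{d1} with $\varphi=|\psi|^2$ gives
$$\Big|\frac d{dt}\int F\rho_t\,d\P\Big|=\Big|\int\sum_\alpha(\X_\alpha\log\rho_t)(\X_\alpha F)\,\rho_t\,d\P\Big|\leq\frac{C\sqrt{\ell\,\I(\rho_t)}}N .$$
We integrate in $t$, and \eqref{drift} follows from the Cauchy--Schwarz inequality and \eqref{bruijn}.
\end{proof}

Words of different dyadic lengths use the entropy dissipated during disjoint intervals of time. Averaging over the lengths therefore gives a deviation bound with an arbitrarily large constant in front of $N^2$.

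\begin{prop}\label{ld}
Let $J\geq1$, $N\geq2^J$ and $f_1,\dots,f_J\in\MM_m$. We set
$$F_j(U)=\E_x|\Delta f_j(W_{2^j})|^2,\qquad\mathbf{F}=\frac1J\sum_{j=1}^JF_j .$$
Then for every bounded density $\rho$,
\begin{equation}\label{entineq}
\int\mathbf{F}\rho\,d\P\leq\frac C{J^{1/4}}\Big(1+\frac{\Ent(\rho)}{N^2}\Big)^{1/2}.
\end{equation}
Consequently, $\P(\mathbf{F}\geq y)\leq\exp\big(-N^2(c\,y^2\sqrt J-1)\big)$ for every $y>0$.
\end{prop}

\begin{proof}
Convolution with the heat kernel of $\U_N^2$ does not increase the entropy, and $\mathbf{F}$ is continuous. We may thus assume that $\rho$ is smooth and positive. Let $h=\Ent(\rho)/N^2$ and $\kappa=J^{-1/2}$, and set
$$h_j=\frac1{N^2}\int_{\kappa2^{-j-1}}^{\kappa2^{-j}}\I(\rho_t)\,dt .$$
By \eqref{bruijn}, $\sum_jh_j\leq h$. For each $j$, we pick $t_j\in[\kappa2^{-j-1},\kappa2^{-j}]$ such that $\I(\rho_{t_j})\leq2^{j+1}h_jN^2/\kappa$. We apply \eqref{drift} at time $t_j$, and then \eqref{sd} to the density $\rho_{t_j}$, both with $\ell=2^j$. Since $\Ent(\rho_{t_j})\leq hN^2$, Proposition \ref{gamma} and Jensen's inequality bound the last term of \eqref{sd}. We obtain
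$$\int F_j\,\rho\,d\P\leq C\Big(\sqrt{\kappa h}+\sqrt{\frac{h_j}\kappa}+\frac{2^j}{N^2}+\Big(\frac{1+h}j\Big)^{1/4}+\frac1{N^{1/4}}\Big).$$
Now $\frac1J\sum_j\sqrt{h_j}\leq\sqrt{h/J}$ and $\frac1J\sum_jj^{-1/4}\leq\frac43J^{-1/4}$. Since $N\geq2^J$, the terms which involve $N$ are at most $J^{-1/4}$. Averaging over $j$ proves \eqref{entineq}.

If the event $\mathcal{E}=\{\mathbf{F}\geq y\}$ has positive measure, we apply \eqref{entineq} to $\rho=\mathbf{1}_{\mathcal{E}}/\P(\mathcal{E})$. Its entropy is $-\log\P(\mathcal{E})$ and the left-hand side is at least $y$, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In order to reach every time $n$, we complete our words so that they all have the same length. Given $J\geq1$ and $L=2^J$, let $\nu_{J,U}$ be the law of
$$W_{2^j}\,U_1^{L-2^j},$$
where $j$ is uniform in $\{1,\dots,J\}$ and independent of the letters. Theorem \ref{main} will follow from the next statement.

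\begin{theorem}\label{quant}
For every $m$, there are constants $c,C>0$ such that for all $\eps\in(0,1/2)$, $J\geq1$ and $N\geq2^J$,
$$\P\Big(\nu_{J,U}\text{ is not $(m,\eps)$-free}\Big)\leq\exp\Big(-N^2\big(c\,\eps^4\sqrt J-C\log(1/\eps)\big)\Big).$$
\end{theorem}

\begin{proof}
Let $\eta\in(0,1/2)$. Consider the pairs $(\widetilde f,S)$, where $\widetilde f\in\MM_m$ has its coefficients in the net of contractions of Lemma \ref{nets}, and $S\in\mathcal{N}$. There are at most $\eta^{-CN^2}$ such pairs. To each of them we associate the deterministic monomials
$$f_j(V)=\widetilde f\big(VS^{L-2^j}\big),\qquad 1\leq j\leq J,$$
and the function $\mathbf{F}$ of Proposition \ref{ld}. By this proposition, outside a set of measure at most
\begin{equation}\label{union}
\eta^{-CN^2}\exp\big(-N^2(c\,\eta^4\sqrt J-1)\big),
\end{equation}
we have $\mathbf{F}(U)\leq\eta^2$ for all the pairs.

Fix such a $U$, and let $f\in\MM_m$ be arbitrary. Choose $\widetilde f$ with the same signs as $f$ and with coefficients within $\eta$ of those of $f$. Choose $S$ as in Lemma \ref{nets} for $V=U_1$. By \eqref{delta}, $\Delta f(V)$ is a $C$-Lipschitz function of $V$ and of the coefficients, for the operator norm. Since $\Delta$ commutes with right translations, for every $j$ and every choice of the letters,
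$$\big|\Delta f\big(W_{2^j}U_1^{L-2^j}\big)-\Delta f_j(W_{2^j})\big|\leq C\eta .$$
Hence $\int|\Delta f|\,d\nu_{J,U}\leq C\eta+\mathbf{F}(U)^{1/2}\leq C\eta$. By Proposition \ref{stable}, $\nu_{J,U}$ is $(m,C\eta)$-free. It remains to take $\eta=\eps/C$ in \eqref{union}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eps<1$. By Theorem \ref{quant}, we can choose $J$, depending only on $m,\eps,K$, such that for $N\geq N_0=2^J$ the set
$$\Omega_N=\{U:\nu_{J,U}\text{ is $(m,\eps/2)$-free}\}$$
has a complement of measure at most $e^{-KN^2}$. Let $U\in\Omega_N$, $\nu=\nu_{J,U}$, $L=2^J$ and $q=p^L$.

The measure $\nu$ is the image of a probability measure on $\{1,2\}^L$. Thus $\mu\geq p(\delta_{U_1}+\delta_{U_2})$ implies that $\mu^{*L}\geq q\nu$, and we can write $\mu^{*L}=q\nu+(1-q)\mu'$ for a probability measure $\mu'$. By induction on $r$, for $n\geq rL$,
\begin{equation}\label{split}
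\mu^{*n}=\sum_{i=0}^{r-1}q(1-q)^i\ \mu^{*(n-(i+1)L)}*\nu*\mu'^{*i}\ +\ (1-q)^r\,\mu^{*(n-rL)}*\mu'^{*r}.
\end{equation}
By \eqref{absorb}, each convolution product in the sum is $(m,\eps/2)$-free. Since $|f-f(u)|\leq2$, the measure $\mu^{*n}$ is $(m,\eps/2+2(1-q)^r)$-free. We choose $r$ such that $(1-q)^r\leq\eps/4$, and we set $n_0=rL$.
\end{proof}

\section{Consequences of Theorem \ref{quant}}\label{cons}

\subsection{Proof of Corollary \ref{position}}

The corollary follows at once from Theorem \ref{main} and the next lemma.

\begin{lemma}\label{angles}
For every $\eps\in(0,1)$ there exist $m$ and $\eta>0$ such that the following holds in every dimension. If $\nu$ is $(m,\eta)$-free and $\dim E\leq\dim F$, then with probability at least $1-\eps$ under $\nu$, at most $\eps N$ singular values of $P_F|_{gE}$ are smaller than $\eps/4$.
\end{lemma}

\begin{proof}
Let $\alpha=\tr P_E$, $Z=P_Eg^*P_FgP_E$ and $z=P_Eu^*P_FuP_E$. The law of $z$ is that of a product of two free projections, see \cite[Example 3.6.7]{VDN}. It has an atom of mass $1-\alpha$ at $0$, possibly an atom at $1$, and otherwise has the density
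$$\frac{\sqrt{(r_+-y)(y-r_-)}}{2\pi y(1-y)}\,\mathbf{1}_{[r_-,r_+]}(y)\leq\frac1{2\pi\sqrt{y(1-y)}},$$
for some $0\leq r_-\leq r_+\leq1$. With $\delta=\eps/4$, the mass of $[0,4\delta^2]$ is thus at most $1-\alpha+\frac1\pi\arcsin(2\delta)\leq1-\alpha+\delta$.

Choose a continuous function $\theta$ with $\mathbf{1}_{[0,\delta^2]}\leq\theta\leq\mathbf{1}_{[0,4\delta^2]}$ on $[0,1]$, and a polynomial $Q$ within $\delta$ of $\theta$ on this interval. For $k\geq1$, the function $g\mapsto\tr Z^k$ is a monomial of degree $2k$. Hence if $m=2\deg Q$ and $\eta$ is small enough in terms of $\eps$, Markov's inequality gives $|\tr Q(Z)-\tau(Q(z))|\leq\delta$ with probability at least $1-\eps$. On this event $\tr\theta(Z)\leq1-\alpha+4\delta$. The subspace $E^\perp$ contributes $1-\alpha$ to this trace, so at most $4\delta N$ eigenvalues of $Z|_E$ are smaller than $\delta^2$. The eigenvalues of $Z|_E$ are the squares of the singular values of $P_F|_{gE}$.
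\end{proof}

\subsection{Proof of Corollary \ref{lyap}}

The lower bound holds because the limit of $\Lambda_k(n)$ is an infimum. For a subspace $E$ of dimension $k$, set
$$\phi(g,E)=\sum_{i\leq k}\log s_i(g|_E),\qquad\phi_k(g)=\sum_{i\leq k}\log s_i(g).$$
One has $\phi(g,E)\leq\phi_k(g)$ and $\phi(g'g,E)=\phi(g',gE)+\phi(g,E)$. It is enough to show that for $n\geq n_0$ and every $E$,
\begin{equation}\label{goal}
\int\big(\phi_k(g)-\phi(g,E)\big)\,d\mu^{*n}(g)\leq\eps nN .
\end{equation}
Indeed, cutting a long product into independent blocks of length $n$ and using the cocycle identity then gives $\Lambda_k(jn)\geq\Lambda_k(n)-\eps N$ for every $j$.

Let $\eta\in(0,1)$. By Theorem \ref{quant} and Lemma \ref{angles}, we can choose $J$ such that for $N\geq2^J$, outside a set of measure at most $e^{-KN^2}$, the measure $\nu=\nu_{J,U}$ satisfies the conclusion of Lemma \ref{angles} with $\eta$ in place of $\eps$. The decomposition \eqref{split} remains valid on $\mathrm{GL}_N(\C)$. Under each term of its sum, $g=awb$ with independent factors, where $w$ has law $\nu$, $\norm{a^{\pm1}}\leq R^n$ and $\norm{b^{\pm1}}\leq R^{rL}$.

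We condition on $a$ and $b$. Let $F_1\subset F_2\subset\cdots$ be the subspaces spanned by the successive right singular vectors of $a$, and let $E'=wbE$. With probability at least $1-\eta$, there are $d\leq\eta N$ and a subspace $E''\subset E'$ of dimension $k-d$ on which $\norm{P_{F_k}y}\geq\frac\eta4\norm{y}$. For $1\leq i\leq k-d$, the vectors $y\in E''$ such that $P_{F_k}y\in F_{i+d}$ form a subspace of dimension at least $i$. They satisfy
$$\norm{ay}\geq\norm{aP_{F_k}y}\geq\frac\eta4\,s_{i+d}(a)\norm{y},$$
since $a^*a$ commutes with $P_{F_k}$. Thus $s_i(a|_{E'})\geq\frac\eta4s_{i+d}(a)$ for $i\leq k-d$. The other $d$ singular values of $a|_{E'}$ are at least $R^{-n}$, so
$$\phi(a,E')\geq\phi_k(a)-2\eta Nn\log R-N\log(4/\eta).$$
Since $w$ is unitary, we also have
$$\phi(g,E)\geq\phi(a,E')-NrL\log R,\qquad\phi_k(g)\leq\phi_k(a)+NrL\log R .$$
On the remaining event, and under the last term of \eqref{split}, we use the trivial bound $\phi_k(g)-\phi(g,E)\leq2Nn\log R$. The left-hand side of \eqref{goal} is therefore at most
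$$nN\big(4\eta+2(1-q)^r\big)\log R+N\big(\log(4/\eta)+2rL\log R\big).$$
We choose first $\eta$, which determines $L$ and $q$, then $r$, and finally $n_0\geq rL$, so that this is at most $\eps nN$ for $n\geq n_0$.

\subsection{Proof of Corollary \ref{vn}}

Let $p$ be the smaller of the weights of the two generators. The image of $\mu$ under $w\mapsto w(U)$ satisfies the assumption of Theorem \ref{main}.

Fix $m$ and $\eps$, and suppose that $U^N\in\Omega_N$ along a sequence of dimensions. Contractions in the tracial ultraproduct lift to sequences of contractions, and $f(u)$ is a fixed polynomial in the traces of products of the coefficients. Hence for $n\geq n_0$, the inequality of Theorem \ref{main} passes to the ultraproduct, for the pair $(U^N)_N$ and all monomials with coefficients in this algebra.

Assertion (2) follows by applying the Borel--Cantelli lemma with $K=1$, for countably many values of $m$ and $\eps$.

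For (1), take $K>-\chi(v)$. For every $r$, the event in Definition \ref{chi} has measure larger than $e^{-KN^2}$ for infinitely many $N$, so it meets $\Omega_N$ for infinitely many $N$. We obtain a sequence of pairs in the sets $\Omega_N$ which converges in distribution to $v$. It defines a trace-preserving embedding of $\mathcal{A}$ into the corresponding ultraproduct, and we conclude as above.

For (3), let $u$ be a Haar unitary free from the other variables, and set
$$\vartheta_N=\sup_{Y\in\U_N^r}\tau(P(u,Y)),\qquad\vartheta=\sup_{y\in\mathcal{U}(L(\F_2))^r}\tau(P(u,y)).$$
The function $g\mapsto\tr P(g,Y)$ is a linear combination of monomials, whose scalar coefficients depend only on $P$. By Theorem \ref{main},
$$\lim_{n\to\infty}\limsup_{N\to\infty}\big|\E\sup_Y\tr P_n(U^N,Y)-\vartheta_N\big|=0 .$$
By (1) and $\chi(v)=0$, we also have $\sup_y\tau(P_n(v,y))\to\vartheta$. It remains to check that $\vartheta_N\to\vartheta$. We have $\vartheta_N\leq\vartheta$ because $L(\F_2)$ contains a unital copy of $\M_N(\C)$. Conversely, for every free ultrafilter $\omega$, the algebra $L(\F_2)$ embeds in $\prod_\omega\M_N(\C)$ and unitaries lift to sequences of unitaries, so $\lim_\omega\vartheta_N\geq\vartheta$. This completes the proof.

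\end{document}
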